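\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\w}{\wedge}
\newcommand{\La}{\Lambda}
\newcommand{\Om}{\Omega}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{\bf Poisson structures on the Poincar\'e group:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Short proofs of Zakrzewski's results on inhomogeneous Poisson groups are
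given. The coboundary property of inhomogeneous $O(p,q)$ is deduced from
the uniqueness of the Levi-Civita connection. The 21 normal forms of
classical $r$-matrices for the Poincar\'e group are then derived, mostly
by comparing eigenvalues. One term in the original list is corrected.
\end{abstract}

\section{Introduction}

In this paper we reprove the results of Zakrzewski \cite{Z}. He showed
that Lie bialgebra structures on inhomogeneous $o(p,q)$ come from
$r$-matrices, found the right hand side of the Yang--Baxter equation, and
obtained as his main result a table of 21 normal forms for the Poincar\'e
algebra. Later works \cite{Tol,BLT,MvT,Mer} take this classification from
\cite{Z}, and we know of no other proof.

We keep from \cite{Z} the splitting $r=a+b+c$, the division into cases,
and the idea of regarding $b$, or its inverse, as a cocycle. Our treatment
of $b$ of rank at most two is also close to the original. The savings are
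elsewhere. The general theorems are proved in all dimensions at once,
without determining the intertwiners into $\La^2\fg$. Three of the linear
systems solved in coordinates in \cite{Z} are replaced by one remark on
eigenvalues (Lemma~\ref{eig}). The two remaining systems with $c\ne0$ are
split by boost weight. Finally, a single identity for $2\times2$ matrices
(Lemma~\ref{ric}) gives both the solutions with nilpotent $c$ and those
with $b$ of rank three. Only textbook facts are assumed. In particular,
we derive the triangular $r$-matrices on the Lorentz algebra, which
\cite{Z} takes from \cite{ZL}.

Section~2 fixes the terminology and Section~3 deals with arbitrary
signature. The table is stated in Section~4 and proved in Sections~5
and~6. In Section~7 we show that the correction made in its twelfth row
is necessary.

We work over $\R$ and in finite dimension. Eigenvalues may be complex.

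\section{Preliminaries}

\subsection{Cocycles and coboundaries}

Let $E$ be a module over a Lie algebra $\fk$, and let $E_{\fk}$ be its
subspace of invariants. A {\em cocycle} is a linear map
$f\colon\fk\to E$ with $f([A,B])=Af(B)-Bf(A)$. The {\em coboundary} of
$u\in E$ is the cocycle $\partial u\colon A\mapsto Au$. We write
$H(\fk,E)$ for cocycles modulo coboundaries. By Whitehead's lemma,
$H(\fk,E)=0$ if $\fk$ is semisimple. The next two arguments are standard.

\begin{Lem}\label{eig}
If for some $Z\in\fk$ no eigenvalue of $Z$ on $E$ is an eigenvalue of
$\ad Z$ on $\fk$, then $H(\fk,E)=0$.
\end{Lem}
\begin{proof}
Zero is an eigenvalue of $\ad Z$, so $Z$ is invertible on $E$.
Subtracting $\partial(Z^{-1}f(Z))$ from a cocycle $f$, we may assume
$f(Z)=0$. Then $f\circ\ad Z=Z\circ f$, hence $f=0$.
\end{proof}

\begin{Lem}\label{onto}
If $E\ne0$ has an invariant non-degenerate symmetric form and
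$H(\fk,E)=0$, then no cocycle $\fk\to E$ is surjective.
\end{Lem}
\begin{proof}
The image of $\partial u$ is orthogonal to $u$.
\end{proof}

\subsection{Lie bialgebras}

The Schouten bracket on $\La^2\fk$ is the symmetric bilinear map given by
\begin{equation}\label{sch}
[A\w B,s]=A\w Bs-B\w As .
\end{equation}
A {\em Lie bialgebra} structure is a cocycle $\fk\to\La^2\fk$ whose
transpose is a Lie bracket. The coboundary $\partial r$ is such a
structure exactly when $[r,r]\in(\La^3\fk)_{\fk}$ \cite{D}. For
$\xi\in\fk^*$ let $r(\xi)$ be the contraction of $r$ with $\xi$ in the
first factor, and put $[\xi,\eta]_r=r(\xi)\eta-r(\eta)\xi$ (coadjoint
action). Expanding (\ref{sch}) gives the well-known identity
\begin{equation}\label{hom}
\tfrac12\la[r,r],\xi\w\eta\w\zeta\ra
=\sum_{\rm cycl}\la[r(\xi),r(\eta)],\zeta\ra
=\la[r(\xi),r(\eta)]-r([\xi,\eta]_r),\zeta\ra .
\end{equation}
We call $r$ {\em triangular} if $[r,r]=0$. Then $[\cdot,\cdot]_r$ is a
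Lie bracket and $r(\cdot)$ is a homomorphism.

Any $r$ is determined by its {\em support} $r(\fk^*)$ together with the
non-degenerate 2-form $\omega(r(\xi),A)=\xi(A)$ on it. By (\ref{hom}),
$r$ is triangular if and only if the support is a subalgebra and
$\sum_{\rm cycl}\omega([A,B],C)=0$.

\section{Inhomogeneous $o(p,q)$ algebras}

Let $g$ be a scalar product of signature $(p,q)$ on a space $V$ of
dimension $n>2$. Put $\fh=o(p,q)$, which is semisimple, and
$\fg=V\rtimes\fh$. The formula $\Om_{x,y}z=g(y,z)x-g(x,z)y$ defines an
isomorphism $x\w y\mapsto\Om_{x,y}$ of the $\fh$-modules $\La^2V$ and
$\fh$. With the summation convention, let
\[
\Om=g^{jl}g^{km}\,e_j\w e_k\w\Om_{e_l,e_m}\in(\La^2V\w\fh)_{\fh}.
\]
Elements of $\La^iV\w\La^j\fh$ are said to have {\em degree} $j$. The
action of $\fh$ preserves the degree and that of $V$ lowers it by one.
We extend each $\xi\in\fh^*$ by zero on $V$. Since $[V,\fg]\subset V$,
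contraction with $\xi$ commutes with the action of $V$.

The first lemma is the linear algebra behind the uniqueness and
existence of the Levi-Civita connection. It appears in the present
context in \cite[\S3.1]{St}, where it recovers an element of $V\w\fh$
from its cobracket.

\begin{Lem}\label{LC}
\begin{enumerate}
\item If $x\mapsto A_x$ is a linear map $V\to\fh$ with $A_xy=A_yx$ for
all $x,y$, then $A=0$.
\item The $\fh$-morphism $b\mapsto\partial b|_V$ from $V\w\fh$ to
$\Hom(V,\La^2V)$ is bijective.
\item For $j\ge1$ we have $(\La^j\fh)_V=0$ and $(V\w\La^j\fh)_V=0$.
\end{enumerate}
\end{Lem}
\begin{proof}
1. The form $(xyz):=g(A_xy,z)$ is symmetric in $x,y$ and skew in $y,z$.
Hence $(xyz)=-(zxy)=(yzx)=-(xyz)$.

2. For $b=\sum v_i\w B_i$ put $A_y=\sum g(v_i,y)B_i$. The scalar product
of $xb=-\sum v_i\w B_ix$ with $y\w z$ equals $g(x,A_yz-A_zy)$. So the map
is injective by part~1, and the dimensions agree.

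3. Contractions reduce the claim to $j=1$. There it follows from the
faithfulness of $\fh$ on $V$ and from part~2.
\end{proof}

\begin{Lem}\label{cas}
Every $\fh$-morphism $\La^2V\to S^2V$ is zero, and $(\La^kV)_{\fh}=0$ for
$0<k<n$.
\end{Lem}
\begin{proof}
The Casimir element $\frac12g^{jl}g^{km}\Om_{e_j,e_k}\Om_{e_l,e_m}$ acts
on $V$ as $1-n$, and
\[
\tfrac12g^{jl}g^{km}\,\Om_{e_j,e_k}x\otimes\Om_{e_l,e_m}y
=g(x,y)\,g^{-1}-y\otimes x .
\]
It therefore acts as $-k(n-k)$ on $\La^kV$, as $-2n$ on traceless
symmetric tensors, and as $0$ on $g^{-1}$. Its value $4-2n$ on $\La^2V$
differs from the last two.
\end{proof}

\begin{Thm}\label{cob}
For $n>2$ we have $H(\fg,\La^2\fg)=0$ and $(\La^2\fg)_{\fg}=0$.
\end{Thm}
\begin{proof}
The homogeneous components of an invariant are invariant. So
$(\La^2\fg)_{\fg}=(\La^2V)_{\fh}=0$ by the two lemmas.

Let $\delta$ be a cocycle. By Whitehead's lemma we may assume
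$\delta|_{\fh}=0$. Then $\delta|_V=\delta_0+\delta_1+\delta_2$, where
$\delta_j$ is an $\fh$-morphism with values of degree $j$, and
$x\delta_j(y)=y\delta_j(x)$.

The contraction of $\delta_2$ with any $\xi\in\fh^*$ vanishes by
Lemma~\ref{LC}(1), so $\delta_2=0$.

Write $\delta_1(x)=e_i\w A^i_x$. The condition on $\delta_1$ says that
the $\fh$-morphism $x\w y\mapsto e_i\otimes(A^i_xy-A^i_yx)$ takes values
in $S^2V$. This morphism is zero by Lemma~\ref{cas}, so $\delta_1=0$ by
Lemma~\ref{LC}(1).

Finally, by Lemma~\ref{LC}(2), $\delta_0=\partial b|_V$ for some
$\fh$-invariant $b$. Thus $\delta=\partial b$.
\end{proof}

\begin{Thm}\label{inv}
For $n>3$ we have $(\La^3\fg)_{\fg}=\R\,\Om$.
\end{Thm}
\begin{proof}
By the two lemmas, all invariants lie in $\La^2V\w\fh$. The metric
identifies an element $\rho$ of this space with a map
$R\colon\La^2V\to\fh$, and the scalar product of $v\rho$ with
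$x\w y\w z$ is $g(v,\sum_{\rm cycl}R(x,y)z)$. So $V$-invariance is the
first Bianchi identity, and $(\La^3\fg)_{\fg}$ is the space of
$\fh$-invariant algebraic curvature tensors. It contains $\Om$, for which
$R(x,y)=2\Om_{x,y}$.

Subtracting a multiple of $\Om$ from an invariant $R$, we may assume that
$g(R(x,y)x,y)=0$ for $x,y$ in one non-degenerate plane $P$. The orbit of
$P$ under $SO_0(p,q)$ is open, because every linear map $P\to P^\perp$
extends to an element of $\fh$. Hence the polynomial $g(R(x,y)x,y)$
vanishes identically. An algebraic curvature tensor with this property
is zero \cite[Ch.~V, Prop.~1.2]{KN}.
\end{proof}

Write $r=a+b+c$, with $a,b,c$ of degrees $0,1,2$. For $n>3$ the two
theorems identify Lie bialgebra structures on $\fg$ with the solutions of
\begin{align}
[c,c]&=0,\label{cc}\\
[c,b]&=0,\label{bc}\\
2[c,a]+[b,b]&=t\,\Om\qquad(t\in\R),\label{bb}\\
[b,a]&=0.\label{ab}
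\end{align}
We shall simplify solutions by three kinds of automorphisms: elements of
$O(p,q)$; {\em dilations}, which send $r$ to $\lambda^2a+\lambda b+c$
with $\lambda\ne0$; and {\em translations} $\exp\ad v$, which send $r$ to
\[
\bigl(a+vb+\tfrac12v(vc)\bigr)+(b+vc)+c .
\]

For $b=\sum v_i\w A_i$ define an antiderivation $d$ of $\La V$ by
$du=\sum v_i\w A_iu$. Then $vb=-dv$, and (\ref{sch}) gives
\begin{equation}\label{MC}
[b,a]=da,\qquad
\tfrac12[b,b]=\sum_i dv_i\w A_i+\sum_{i<j}v_i\w v_j\w[A_i,A_j].
\end{equation}
The basic example is $b_x=g^{jk}e_j\w\Om_{x,e_k}$ for $x\in V$. Here
$Ab_x=b_{Ax}$ and $dv=v\w x$. The two sums in (\ref{MC}) are $-x\w b_x$
and $x\w b_x-\frac12g(x,x)\Om$. Consequently
\begin{equation}\label{bx}
[b_x,b_x]=-g(x,x)\,\Om,\qquad
[v\w A,b_x]=v\w x\w A\quad\mbox{if }Ax=0 .
\end{equation}

\section{The case of the Poincar\'e group}

From now on $g={\rm diag}(1,-1,-1,-1)$ in a basis $e_0,\dots,e_3$. Put
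$e_\pm=e_0\pm e_3$ and $W=\la e_1,e_2\ra$. The algebra $\fh$ is
$sl(2,\C)$, with complex structure $J$ and real basis
\begin{align*}
H&=\tfrac12\Om_{e_+,e_-}, & X&=\Om_{e_1,e_+}, & X_-&=\Om_{e_1,e_-},\\
K=JH&=\Om_{e_2,e_1}, & Y=JX&=\Om_{e_+,e_2}, & JX_-&=\Om_{e_2,e_-}.
\end{align*}
(Our $X$ is $X_+$ in \cite{Z}.) We have $[H,X]=X$, $[H,X_-]=-X_-$ and
$[X,X_-]=2H$. The non-zero values of $H,K,X,Y$ on $e_+,e_1,e_2,e_-$ are
\begin{gather*}
He_\pm=\pm e_\pm,\qquad Ke_1=-e_2,\qquad Ke_2=e_1,\\
Xe_-=2e_1,\qquad Xe_1=e_+,\qquad Ye_-=-2e_2,\qquad Ye_2=-e_+ .
\end{gather*}
In this notation $b_{e_+}=e_+\w H+e_1\w X-e_2\w Y$, and
\begin{equation}\label{Om}
\begin{split}
\Om={}&e_-\w e_+\w H-2e_1\w e_2\w K+e_-\w e_1\w X+e_2\w e_-\w Y\\
&+e_+\w e_1\w X_-+e_+\w e_2\w JX_- .
\end{split}
\end{equation}
We call $\exp sH$ a {\em boost} and $\exp sK$ a {\em rotation}.
Eigenvalues of $H$ are called {\em weights}, and $u^{(k)}$ denotes the
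component of weight $k$ of a tensor $u$.

\begin{Thm}\label{main}
Every row of Table~\ref{tab} solves (\ref{cc})--(\ref{ab}), with
$t=\beta_1^2$ in row~6 and $t=0$ in the other rows. Every non-zero
solution with $c\ne0$ or $t=0$ is carried to one of these by an
automorphism of $\fg$.
\end{Thm}

\begin{table}[t]
\centering\footnotesize
\renewcommand{\arraystretch}{1.2}
\setlength{\tabcolsep}{3pt}
\begin{tabular}{|c|c|c|c|c|}
\hline
$c$ & $b$ & $a$ & \# & row\\ \hline\hline
$\gamma K\w H$ & $0$ & $\alpha e_+\w e_-+\tilde\alpha e_1\w e_2$ & 2 & 1\\
\hline
$Y\w X$ & $\beta_1b_{e_+}+\beta_2e_+\w K$ & $0$ & 1 & 2\\
 & $\beta b_{e_+}$ & $\alpha e_+\w e_1$ & 1 & 3\\
 & $\beta(e_1\w X+e_2\w Y)$ &
   $e_+\w(\alpha_1e_1+\alpha_2e_2)-\beta^2e_1\w e_2$ & 2 & 4\\ \hline
$H\w X-K\w Y$ & $0$ & $0$ & 1 & 5\\
${}+\gamma Y\w X$ & & & & \\ \hline
$H\w X$ & $\beta_1b_{e_2}+\beta_2e_2\w X$ & $0$ & 1 & 6\\ \hline
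$0$ & $b_{e_+}+\beta e_+\w K$ & $0$ & 1 & 7\\
 & $b_{e_+}+\beta e_+\w X$ & $0$ & 1 & 8\\
 & $e_1\w(X+\beta Y)+e_+\w(H+\sigma X)$ & $\alpha e_+\w e_2$ & 2 & 9\\
 & $e_1\w Y+e_+\w X$ & $\alpha_1e_-\w e_1+\alpha_2e_+\w e_2$ & 2 & 10\\
 & $e_2\w X$ & $\alpha_1e_+\w e_1+\alpha_2e_-\w e_2$ & 1 & 11\\
 & $e_+\w X$ &
   $e_-\w(\alpha e_++\alpha_1e_1)+(\tilde\alpha e_++\alpha_2e_1)\w e_2$
   & 3 & 12\\
 & $e_0\w K$ & $\alpha_1e_0\w e_3+\alpha_2e_1\w e_2$ & 2 & 13\\
 & $e_3\w K$ & $\alpha_1e_0\w e_3+\alpha_2e_1\w e_2$ & 2 & 14\\
 & $e_+\w K$ & $\alpha_1e_0\w e_3+\alpha_2e_1\w e_2$ & 1 & 15\\
 & $e_1\w H$ & $\alpha_1e_0\w e_3+\alpha_2e_1\w e_2$ & 2 & 16\\
 & $e_+\w H$ & $\alpha e_1\w e_2+\alpha_1e_+\w e_1$ & 1 & 17\\
 & $e_+\w(H+\beta K)$ & $\alpha e_1\w e_2$ & 1 & 18\\ \cline{2-5}
 & $0$ & $e_1\w e_+$ & 0 & 19\\
 & & $e_1\w e_2$ & 0 & 20\\
 & & $e_0\w e_3+\alpha e_1\w e_2$ & 1 & 21\\ \hline
\end{tabular}
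\caption{The solutions with $c\ne0$ or $t=0$. In row 9, $\sigma=0,\pm1$.}
\label{tab}
\end{table}

This is the table of \cite{Z}, except that row~12 has
$\alpha_2e_1\w e_2$ in place of $\alpha_2e_-\w e_2$. As in \cite{Z}, the
column \# bounds the number of essential continuous parameters. In rows
1--4 and 6 it is one less than the number displayed, because a dilation
scales one non-zero parameter of $a$ or $b$ to $\pm1$. In rows 11, 12,
15, 17 and 18 the same is done for $a$ by a boost, followed by the
dilation which restores $b$.

Two lemmas serve both parts of the proof. Put $\ft=\la H,K\ra$,
$\fn=\la X,Y\ra$ and $\fp=\ft+\fn$, so that $\fp$ is the stabilizer of
$\R e_+$. The group $\exp\ft$ fixes $\ft$ and multiplies $\fn=\C X$ by
arbitrary non-zero complex numbers. Every non-zero element of $\fh$ is
conjugate to $X$ or to an element of $\ft$.

\begin{Lem}\label{sub}
A two-dimensional subalgebra $\fs$ of $\fh$ is conjugate to $\ft$, $\fn$
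or $\la H,X\ra$. A four-dimensional one is conjugate to $\fp$.
\end{Lem}
\begin{proof}
Let $\dim\fs=2$. If $\fs$ is abelian, it is the centralizer $\C A$ of any
non-zero $A\in\fs$. Otherwise it has a basis with $[A,B]=B$. Then $A$ can
be conjugated to $H$, and afterwards $B\in\fn$ can be moved to $X$.

Let $\dim\fs=4$. The complex subalgebra $\fs+J\fs$ has the non-zero ideal
$\fs\cap J\fs$, so it is not the simple algebra $\fh$. Hence $\fs=J\fs$
is a complex subalgebra of complex dimension two, that is, a Borel
subalgebra.
\end{proof}

For $M\in\End W$ put $\Phi(M)=Me_1\w X-Me_2\w Y$. We have
$K\Phi(M)=\Phi([K,M])$, so rotations act on $M$ by conjugation. The
letters $p,q$ will now denote real parameters.

\begin{Lem}\label{ric}
Let
\begin{equation}\label{pos}
b=\Phi(M)+e_+\w(pH+qK+N),\qquad N\in\fn .
\end{equation}
Then $de_+=0$, $dw=e_+\w(qK-M)w$ for $w\in W$, and
\[
\tfrac12[b,b]=e_+\w\Phi\bigl(pM-M^2+q[K,M]\bigr).
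\]
\end{Lem}
\begin{proof}
The values of $d$ come from its definition. The two sums in (\ref{MC})
are then $e_+\w\Phi((qK-M)M)$ and $e_+\w\Phi(pM-qMK)$.
\end{proof}

\section{The proof for $c\neq0$}

\begin{Lem}
Up to $O(1,3)$, the non-zero solutions of (\ref{cc}) are the non-zero
elements in the first column of Table~\ref{tab}.
\end{Lem}
\begin{proof}
The support $\fs$ of $c$ is a subalgebra of even dimension. It is not
$\fh$, since the inverse of $c(\cdot)$ would then be a surjective cocycle
$\fh\to\fh^*$, contrary to Lemma~\ref{onto}.

Any bivector on a two-dimensional subalgebra is triangular. By
Lemma~\ref{sub} we get the multiples of $K\w H$, $Y\w X$ and $H\w X$. In
the last two cases the factor is removed by $\exp\ft$ and the reflection
$e_2\mapsto-e_2$, which fixes $X$ and reverses $Y$.

For $\fs=\fp$ the cyclic condition on $\omega$ reads $\omega(X,Y)=0$ and
$\omega(K,N)=\omega(H,JN)$ for $N\in\fn$. So $\omega$ is given by
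$\gamma=\omega(H,K)$ and the non-zero functional $\omega(\cdot,H)$ on
$\fn$. Using $\exp\ft$ we arrange $\omega(X,H)=1$ and $\omega(Y,H)=0$.
This is the form belonging to $c=H\w X-K\w Y+\gamma Y\w X$.
\end{proof}

\subsection{$c=\gamma K\w H$ or $c=H\w X-K\w Y+\gamma Y\w X$}

Apply (\ref{hom}) to $b+c$, with $\xi,\eta\in\fh^*$ and $\zeta\in V^*$.
It shows that (\ref{bc}) holds exactly when $b(\cdot)\colon\fh^*\to V$ is
a cocycle, where $\fh^*$ has the bracket $[\cdot,\cdot]_c$ and acts on
$V$ through $c(\cdot)$. Since $(vc)(\xi)=-c(\xi)v$, translations change
$b$ by arbitrary coboundaries. Now observe that
\begin{equation}\label{spec}
H+K\mbox{ has the eigenvalues }\pm1,\pm i\mbox{ on }V,
\mbox{ and }0,\ \pm1\pm i\mbox{ on }\fh .
\end{equation}
Choose $Z\in\fh^*$ with $c(Z)=H+K$. The operator $[Z,\cdot]_c$ acts as
$H+K$ both on $\ker c(\cdot)\subset\fh^*$ and on the quotient
$\fs\subset\fh$. By Lemma~\ref{eig} we may therefore assume $b=0$.

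By (\ref{sch}), $[c,a]\in\La^2V\w\fs$, while $\Om$ involves $X_-$. So
(\ref{bb}) gives $t=0$ and $\fs a=0$. The centralizer of $\fs$ in
$\fh\cong\La^2V$ is $\ft$ for $\fs=\ft$, and zero for $\fs=\fp$. These
are rows 1 and~5.

\subsection{$c=Y\w X$}

Equation (\ref{bc}) reads $Y\w Xb=X\w Yb$, and it holds for each weight
separately. We first show that only positive weights occur in $b$.

Exterior multiplication by $X$ and by $Y$ gives $Xb,Yb\in V\w\fn$. For
$b=\sum e_j\w B_j$, with $j=+,1,2,-$, we have
\begin{align*}
Xb&=e_+\w([X,B_+]+B_1)+e_1\w([X,B_1]+2B_-)+e_2\w[X,B_2]+e_-\w[X,B_-],\\
Yb&=e_+\w([Y,B_+]-B_2)+e_1\w[Y,B_1]+e_2\w([Y,B_2]-2B_-)+e_-\w[Y,B_-].
\end{align*}
From $[Y,B_1],[X,B_2]\in\fn$ we get $B_1,B_2\in\fp$, and then
$B_-\in\fn$. So $b$ has no negative weights.

Next apply these formulas to $b^{(0)}$. After a rotation
$B_+=\lambda X_-$ with $\lambda$ real, and the $e_+$ terms give
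$B_1=-2\lambda H$ and $B_2=2\lambda K$. With $B_-=xX+yY$ we find
$[c,b^{(0)}]=((4\lambda+2x)e_1-2ye_2)\w X\w Y$. Hence
\[
b^{(0)}=\lambda\,(e_+\w X_--2e_1\w H+2e_2\w K-2e_-\w X).
\]
As $[c,a]$ has only positive weights, (\ref{bb}) gives
$[b^{(0)},b^{(0)}]=t\Om$. By (\ref{MC}), the terms on the left which
contain $Y$ or $JX_-$ are
$\lambda^2(-8e_2\w e_-\w Y+4e_+\w e_2\w JX_-)$. Comparing with
(\ref{Om}) we get $t=-8\lambda^2=4\lambda^2$, so $\lambda=t=0$.

Thus $b$ has the form (\ref{pos}). The formulas for $Xb$ and $Yb$ now
give $[c,b]=(\tr M-2p)\,e_+\w X\w Y$. Since
\begin{equation}\label{vc}
e_1c=e_+\w Y,\qquad e_2c=e_+\w X,\qquad e_-c=-2\Phi(K),
\end{equation}
a translation makes $N=0$ and $M$ symmetric. After a rotation we have
$M=p+S$ with $S={\rm diag}(\beta,-\beta)$.

We turn to (\ref{bb}), in which $[c,a]=Y\w Xa-X\w Ya$ and $[b,b]$ has
weight~2. The weight~1 part gives $Xa^{(-1)}=0$, so $a^{(-1)}=0$. Hence
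\[
a=\mu\,e_+\w e_-+\nu\,e_1\w e_2+e_+\w w\quad(w\in W),\qquad
[c,a]=-e_+\w\Phi(\nu+2\mu K).
\]
By Lemma~\ref{ric} and $SK=-KS$, equation (\ref{bb}) becomes
\[
(2qK-p)S-\beta^2=\nu+2\mu K .
\]
The matrix $(2qK-p)S$ is symmetric and traceless. So the equation says
that $\mu=0$, $\nu=-\beta^2$, and either $p=q=0$ or $\beta=0$. Then
$da=2p\beta^2e_+\w e_1\w e_2=0$, so (\ref{ab}) holds.

If $p=q=0$ we have row~4. If $\beta=0$, then
$r=c+p\,b_{e_+}+q\,e_+\w K+e_+\w w$. For $q=0$ a rotation gives row~3.
For $q\ne0$ we get from (\ref{vc})
\[
(X+qe_1)\,r=-q\,de_1,\qquad (Y-qe_2)\,r=q\,de_2 .
\]
The right hand sides span $e_+\w(qK-p)W=e_+\w W$, and both operators
annihilate this space. So the exponential of a suitable combination of
them removes $e_+\w w$ and changes nothing else. This is row~2.

\subsection{$c=H\w X$}

Here $vc=Xv\w H-Hv\w X$, and (\ref{bc}) reads
\[
H\w Xb^{(k)}=k\,X\w b^{(k)}\qquad\mbox{for all }k .
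\]

Let $k\ne0$. Exterior multiplication by $H$ shows that
$b^{(k)}=u\w H+v\w X$, with $u,v\in V$ of weights $k$ and $k-1$. The
equation becomes $Xv=(1-k)u$. Then $vc=(1-k)b^{(k)}$, so a translation
removes $b^{(k)}$ unless $k=1$. For $k=1$ we have $v\in\R e_2$, and
$u\w H$ is removable because it is a multiple of $e_1c=e_+\w H$.

For $k=0$ the equation says that $Xb^{(0)}\in\R\,e_+\w H$. The subspaces
of weights $0$ and $1$ in $V\w\fh$ have dimensions 8 and 6. As in any
$sl(2)$-module, $X$ maps the first onto the second. So the solutions form
a space of dimension three, with the basis $b_{e_2}$, $e_+\w X_-$,
$e_-c$. Up to a translation, therefore,
\[
b=\beta_1b_{e_2}+\beta_2\,e_2\w X+\lambda\,e_+\w X_- .
\]
By (\ref{MC}) and (\ref{bx}),
\[
[b,b]^{(0)}=\beta_1^2\,\Om+e_+\w(2\beta_1\lambda e_2+4\lambda^2e_1)\w X_- .
\]
Neither $K$ nor $X_-$ occurs in $[c,a]=H\w Xa-X\w Ha$. So the $K$ terms
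of (\ref{bb}) give $t=\beta_1^2$, and then the $X_-$ terms give
$\lambda=0$. Now $[b,b]=t\Om$ by (\ref{bx}). What remains is $Ha=Xa=0$,
that is, $a=0$. This is row~6.

\section{The proof for $c=0$}

Since $t=0$, the equations are $[b,b]=0$ and $da=0$. Translations fix $b$
and change $a$ by arbitrary elements of $dV$. In most cases $a$ is found
from the following observation.

\begin{Lem}\label{coh}
Suppose that $dx=v\w Dx$ for all $x\in V$, where $D\in\End V$ has the
eigenvector $v$. Let $U=V/\R v$, and let $D$ act on exterior powers as a
derivation. Then $da=0$ if and only if $D$ annihilates the image of $a$
in $\La^2U$, and $dV=v\w DU$.
\end{Lem}
\begin{proof}
We have $d=v\w D$ on all of $\La V$, and multiplication by $v$ has the
same kernel as the projection $\La V\to\La U$.
\end{proof}

The support of $b$ is a subalgebra $V_0\rtimes\fh_0$, with
$V_0\subset V$ and $\fh_0\subset\fh$ of equal dimension. As noted in
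\cite{Z}, formula (\ref{hom}) shows that the inverse of
$b(\cdot)\colon V_0^*\to\fh_0$ is a bijective cocycle
$f\colon\fh_0\to V_0^*$.

Suppose that $V_0$ is non-degenerate and $\dim V_0\ge2$. In dimension~3,
$\fh_0$ is the whole stabilizer $o(V_0)$, which is simple. In dimensions
2 and~4, $\fh_0$ is conjugate to $\ft$ (the stabilizer of $W$ and of
$W^\perp$) and to $\fp$, respectively, so (\ref{spec}) and
Lemma~\ref{eig} apply. In each case $H(\fh_0,V_0^*)=0$, which contradicts
Lemma~\ref{onto}.

So if $\dim V_0\ge2$, then $V_0$ is degenerate, and we may take it to be
$\la e_+,e_1,e_2\ra$ or $\la e_+,e_1\ra$. The stabilizers of these
subspaces are $\fp$ and $\la H,X,Y\ra$.

\subsection{$\dim V_0=3$}

We have $\fn\subset\fh_0$. Otherwise $\fh_0+\fn=\fp$, and $\fh_0\cap\fn$
would be a real line stable under $\ad K=J$. Evaluating $Xf(Y)=Yf(X)$ on
$e_1$ and $e_2$ shows that $f(\fn)$ is the annihilator of $e_+$. So $b$
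has the form (\ref{pos}) with $M$ invertible.

By Lemma~\ref{ric}, $[b,b]=0$ is a linear equation for $L=M^{-1}$:
\[
pL-q[K,L]=1 .
\]
Taking the trace gives $p\ne0$. The eigenvalues of $[K,\cdot]$ are
imaginary, so $L=1/p$ is the only solution. After a dilation,
$b=b_{e_+}+e_+\w Z$ with $Z\in\la K,X,Y\ra$. By $\exp\fn$ or by a
rotation we make $Z$ a multiple of $K$ or of $X$.

Lemma~\ref{coh} applies with $v=e_+$ and $D=Z-1$. The eigenvalues of $D$
have real part $-1$ on $U$ and $-2$ on $\La^2U$, so $a$ can be removed.
These are rows 7 and~8.

\subsection{$\dim V_0=2$}\label{two}

Here $b=e_1\w A+e_+\w B$, where $A=xX+yY+zH$ and $B=x'X+y'Y+z'H$ are
independent. Since $de_1=x\,e_1\w e_+$, $de_+=z\,e_1\w e_+$ and
$[A,B]=zB-z'A$, formula (\ref{MC}) gives
\[
\tfrac12[b,b]=e_1\w e_+\w\bigl((x-z')A+2zB\bigr).
\]
So $[b,b]=0$ means $z=0$ and $z'=x$. Then $Xb=y\,e_+\w Y$ and
$Yb=-x\,e_+\w Y$, so $\exp\fn$ removes $y'$. Below we write $e_{ij}$ for
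$e_i\w e_j$ and $e_{ijk}$ for $e_i\w e_j\w e_k$.

If $x\ne0$, a boost and a dilation give $x=1$ and
$x'=\sigma\in\{0,\pm1\}$. With $\beta=y$,
\[
de_+=0,\quad de_1=-e_{+1},\quad de_2=\beta e_{+1},\quad
de_-=-e_{+-}-2\beta e_{12}+2\sigma e_{+1}.
\]
We remove $e_{+1}$ and $e_{+-}$ from $a$. Then $de_{+2}=0$, while
\[
de_{12}=-e_{+12},\qquad de_{-1}=-2e_{+-1},\qquad
de_{-2}=-e_{+-2}+\beta e_{+-1}+2\sigma e_{+12}
\]
are independent. This is row~9.

If $x=0$, then $y,x'\ne0$. A boost, a dilation and, if needed, the
reflection $e_2\mapsto-e_2$ give $y=x'=1$. Now $de_+=de_1=0$,
$de_2=e_{+1}$ and $de_-=2e_{+1}-2e_{12}$. We remove $e_{+1}$ and $e_{12}$
from $a$. Then $de_{+2}=de_{-1}=0$, while $de_{+-}=2e_{+12}$ and
$de_{-2}=2e_{+12}+e_{+-1}$ are independent. This is row~10.

\subsection{$\dim V_0=1$}

For $b=v\w A$ we have $[b,b]=2v\w Av\w A$, so the condition is that $v$
is an eigenvector of $A$. Using dilations we may rescale $v$ and $A$
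independently. So we may take $A$ to be $X$, $K$, $H$, or $H+\beta K$
with $\beta\ne0$.

The eigenspaces of dimension two are the kernels of $X$, $K$ and $H$. In
them we normalize $v$ by $\exp sY$, by boosts and by rotations,
respectively. The reflection $e_3\mapsto-e_3$ fixes $K$, reverses $H$,
and lets us replace $e_-$ by $e_+$. Eight cases remain, and
Lemma~\ref{coh} with $D=A$ gives $a$ in each of them.
\[
\begin{array}{c|c|c|c|c}
A & v & \mbox{basis of }\ker A|_{\La^2U} & \mbox{basis of }U/AU
  & \mbox{row}\\ \hline
X & e_2 & e_+\w e_1 & e_- & 11\\
X & e_+ & e_-\w e_1,\ e_1\w e_2 & e_-,\ e_2 & 12\\
K & e_0 & e_1\w e_2 & e_3 & 13\\
K & e_3 & e_1\w e_2 & e_0 & 14\\
K & e_+ & e_1\w e_2 & e_3 & 15\\
H & e_1 & e_0\w e_3 & e_2 & 16\\
H & e_+ & e_1\w e_2 & e_1,\ e_2 & 17\\
H+\beta K & e_+ & e_1\w e_2 & \mbox{none} & 18
\end{array}
\]
Up to a translation, $a$ is an arbitrary combination of the bivectors in
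the third column and the products of $v$ with the vectors in the fourth.
In row~17 a rotation removes $e_+\w e_2$.

\subsection{$b=0$}

Now $a$ is any non-zero element of $\La^2V\cong\fh$. It is conjugate to
$X$ or to $\lambda H+\mu K$, and the latter is conjugate to its negative.
Dilations multiply $a$ by arbitrary positive numbers. This gives rows
19--21 and completes the proof of Theorem~\ref{main}.

\section{Final remarks}

\begin{enumerate}
\item The change in row~12 is necessary. The term $e_-\w e_2$ printed in
the arXiv version of \cite{Z} violates (\ref{ab}), since
$[e_+\w X,e_-\w e_2]=2e_+\w e_1\w e_2$. Merely deleting it would lose the
solution $e_+\w X+e_1\w e_2$. Indeed, all automorphisms preserve the
radical $V$, and row~12 is the only row with $c=0$, $b=v\w A\ne0$, $A$
nilpotent and $v\in AV$. The support of this solution has dimension four,
and its derived algebra has dimension one. In row~12 with $\alpha_2=0$,
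either the support ($\alpha_1=0$) or its derived algebra
($\alpha_1\ne0$) has dimension two. As far as we recall, the printed term
was already questioned in \cite{Tol}, and we claim no priority for the
correction.

\item Row~9 with $\sigma\ne0$ is doubted in \cite{Tol}, where $\sigma X$
is replaced by $\sigma(X+\beta Y)$; see also \cite{Mer}.
Section~\ref{two} shows that both versions are solutions, and that they
are conjugate under $\exp sY$.

\item The case $c=0$, $t\ne0$ lies outside the classification of
\cite{Z} and is not treated here. Families of such solutions can be found
in \cite{Z,St}.
\end{enumerate}

\end{document}
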